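\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\title{The rank of almost all matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\newcommand{\BB}{\mathcal{B}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{abstract}
Mayhew, Newman, Welsh and Whittle conjectured that almost all matroids on $n$ elements have rank $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$. We prove this along a set of $n$ of lower logarithmic density at least $1/2$. Along a set of density one, we replace the known error term $O(\sqrt n)$ for the rank by any given function tending to infinity.
\end{abstract}
\maketitle

\subsection*{Introduction}
A {\em matroid} $(E,\BB)$ consists of a finite set $E$ and a nonempty family $\BB$ of subsets of $E$, called {\em bases}, such that for any bases $B$ and $B'$, each element of $B\setminus B'$ can be traded for some element of $B'\setminus B$ to turn $B$ into another basis (see \cite{Oxley}). The bases have a common size $r$, the {\em rank}, and $|E|-r$ is the {\em corank}. Let $m_n$ count the matroids on $[n]:=\{1,\ldots,n\}$, and let $m_{n,r}$ count those of rank $r$. Duality gives $m_{n,r}=m_{n,n-r}$. We use $\log$ for the binary and $\ln$ for the natural logarithm.

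Welsh \cite{Welsh} asked whether the number of matroids of rank $r$ on $n$ elements is unimodal in $r$, with its maximum at $r=\lfloor n/2\rfloor$; see also Dukes \cite{Dukes}. Mayhew, Newman, Welsh and Whittle \cite[Conjecture 1.10]{MNWW} conjectured that almost all matroids have rank $r$ with $|2r-n|\leq 1$. Lowrance, Oxley, Semple and Welsh \cite{LOSW} proved that $r=n/2+o(n)$ for almost all matroids, and Pendavingh and van der Pol \cite{PvdP} sharpened this to $|r-n/2|<\beta\sqrt n$ for each $\beta>\sqrt{(\ln 2)/2}$. To our knowledge, no bound $o(\sqrt n)$ has been obtained, even for infinitely many $n$.

The order $\sqrt n$ reflects the factor $2$ between the known bounds on $\log m_n$, since $\binom nr$ changes by a constant factor only when $r$ moves about $\sqrt n$ away from $n/2$. Neighbouring central binomial coefficients differ by a factor $1+O(1/n)$. A proof of the conjecture by direct enumeration would thus need $\log m_{n,r}$ with a relative error of order $1/n$.

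Here we show that for many $n$ no such precision is required. Recall that a set $S$ of positive integers has {\em lower density} $\liminf_y |S\cap[y]|/y$ and {\em lower logarithmic density} $\liminf_y \frac{1}{\ln y}\sum_{n\in S\cap[y]}\frac1n$. We prove that for each integer $k\geq1$, almost all matroids on $n$ elements have rank $r$ with
\begin{equation}\label{result}
|2r-n|\leq k,\quad\text{as $n\to\infty$ in a set of lower logarithmic density at least }\frac{k}{k+1}.
\end{equation}
For $k=1$ this is the conjecture of Mayhew, Newman, Welsh and Whittle for at least half of all $n$ in the logarithmic sense, and for at least a quarter in the ordinary sense. If $k$ tends to infinity, however slowly, the set can be taken to have density one. The proportion of exceptional matroids is doubly exponentially small, so the results hold for unlabelled matroids too. We also show that for most $n$, all but $(\log n)^{1+o(1)}$ of the inequalities expressing the unimodality of $m_{n,r}$ are true.

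We do not settle either conjecture for all $n$, and the proof does not tell which $n$ are good. Its starting point is an entropy inequality of Bansal, Pendavingh and van der Pol \cite{BPvdPentropy}. By that inequality, an off-centre rank can compete with the central ranks only if their normalized entropy has just dropped sharply as a function of $n$. The lower bound on the number of matroids limits how often this can happen. We keep track of the drops by a running maximum, as in Riesz's rising sun lemma and in the Pliss lemma from dynamics.

\subsection*{Entropy.}
For integers $a,b\geq0$, we measure the number of matroids of rank $a$ and corank $b$ by the normalized entropy
$$\phi(a,b):=\frac{\log(m_{a+b,a}+1)}{\binom{a+b}{a}}.$$
Thus $\phi(a,b)=\phi(b,a)$ and $\phi(0,b)=1$. We need three published results. The first is derived from Shearer's lemma in \cite[Lemma 2]{BPvdPentropy}. The second comes from Knuth's construction \cite{Knuth} applied to the codes of Graham and Sloane \cite{GS}. The third is the main theorem of \cite{BPvdP}.

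\begin{lemma}\label{known}\mbox{}
\begin{itemize}
\item[(a)] If $0\leq a'\leq a$, then $\phi(a,b)\leq\phi(a',b)$.
\item[(b)] If $0<r<n$, then $\log m_{n,r}\geq\frac1n\binom nr$.
\item[(c)] $\log m_n\leq\frac{2+o(1)}{n}\binom{n}{\lfloor n/2\rfloor}$ as $n\to\infty$.
\end{itemize}
\end{lemma}

By symmetry, (a) also applies to the second argument. Hence
\begin{equation}\label{mono}
\phi(a,b)\leq\phi(a',b')\leq 1\qquad\text{whenever }a'\leq a\text{ and }b'\leq b.
\end{equation}
From (b) and $\phi(0,b)=1$ we get
\begin{equation}\label{lower}
\phi(a,b)\geq\frac1{a+b}\qquad\text{whenever }a+b\geq1.
\end{equation}

\subsection*{Application to Ranks}
Let $k\geq1$ be an integer. Define $G_k$ to be the set of all $n$ such that
$$\sum_{r:\ |2r-n|>k}m_{n,r}\ \leq\ n\cdot m_n^{1-1/n^2}.$$
This is the set that we will use in \eqref{result}. For $n\geq k$ put
$$r_n:=\left\lceil\frac{n-k}{2}\right\rceil,\qquad u_n:=\phi(r_n,n-r_n),\qquad \bar n:=n+k+3,$$
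where the dependence on $k$ is suppressed. So $r_n$ is the least $r$ with $|2r-n|\leq k$, and $n-2r_n\in\{k-1,k\}$. Both $r_n$ and $n-r_n=\lfloor(n+k)/2\rfloor$ are nondecreasing in $n$. By \eqref{mono} and \eqref{lower},
\begin{equation}\label{u}
1=u_k\geq u_{k+1}\geq u_{k+2}\geq\cdots\qquad\text{and}\qquad u_n\geq\frac1n.
\end{equation}

We will compare rank $r<r_n$ on $n$ elements with the same rank on $j:=2r+k$ elements, for which $r_j=r$. To compare the binomial coefficients we use that $\ln(p/q)\geq2(p-q)/(p+q)$ for $p\geq q>0$. For $0\leq i\leq(n-1)/2$ this gives
\begin{equation}\label{step}
\ln\frac{\binom n{i+1}}{\binom ni}=\ln\frac{n-i}{i+1}\geq\frac{2(n-2i-1)}{n+1}=\frac{(n-2i)^2-(n-2i-2)^2}{2(n+1)}.
\end{equation}

\begin{lemma}\label{binomial}
Let $n\geq4$ and $r\geq0$, and suppose that $j:=2r+k<n$. Then
$$\binom nr\leq\left(1-\frac1{n^2}\right)\left(\frac{\bar\jmath}{\bar n}\right)^{k+1}\binom n{r_n}.$$
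\end{lemma}
\proof Let $t:=n-j\geq1$, so that $n-2r=k+t$, and let $Q:=\frac12\left((k+t)^2-(n-2r_n)^2\right)$. Summing \eqref{step} over $r\leq i<r_n$ shows that
$$\ln\frac{\binom n{r_n}}{\binom nr}\geq\frac Q{n+1}=\frac Q{n+2}+\frac Q{(n+1)(n+2)}.$$
We claim that
\begin{equation}\label{Q}
Q\geq2\qquad\text{and}\qquad\frac Q{n+2}\geq\frac{(k+1)t}{\bar\jmath}.
\end{equation}
If $t=1$, then $n-2r_n=k-1$ by parity. So $Q=2k\geq k+1$, while $\bar\jmath=n+k+2\geq n+2$, and \eqref{Q} holds. If $t\geq2$, then $n-2r_n\leq k$ gives
$$Q\geq\frac{t(t+2k)}2=(k+1)t\left(1+\frac{t-2}{2k+2}\right).$$
On the other hand $\bar\jmath\geq2k+3$ and $k\geq1$, so that
$$\frac{n+2}{\bar\jmath}=1+\frac{t-k-1}{\bar\jmath}\leq1+\frac{t-2}{2k+2}.$$
This proves \eqref{Q} in the second case as well.

Since $t/\bar\jmath\geq\ln(\bar n/\bar\jmath)$, we conclude that
$$\ln\frac{\binom n{r_n}}{\binom nr}\geq(k+1)\ln\frac{\bar n}{\bar\jmath}+\delta,\qquad\text{where }\delta:=\frac2{(n+1)(n+2)}.$$
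Finally, $e^{-\delta}\leq\frac1{1+\delta}=1-\frac2{n^2+3n+4}\leq1-\frac1{n^2}$ for $n\geq4$.
\endproof

In view of this lemma we rescale $u_n$, and set
$$v_n:=\bar n^{\,k+1}u_n,\qquad V_n:=\max_{k\leq j\leq n}v_j.$$
Call $n>k$ a {\em record} if $v_n=V_n$, and let $R_k$ be the set of records.

\begin{lemma}\label{good}
Each record $n\geq4$ belongs to $G_k$.
\end{lemma}
\proof Let $0\leq r<r_n$ and $j:=2r+k$. Then $k\leq j<n$ and $u_j=\phi(r,r+k)$. As $n-r>r+k$, we have $\phi(r,n-r)\leq u_j$ by \eqref{mono}. As $v_j\leq v_n$, we have $u_j\leq(\bar n/\bar\jmath)^{k+1}u_n$. Lemma \ref{binomial} now yields
\begin{equation}\label{compare}
\phi(r,n-r)\binom nr\leq\left(1-\frac1{n^2}\right)u_n\binom n{r_n}.
\end{equation}
The left side equals $\log(m_{n,r}+1)$, and $u_n\binom n{r_n}=\log(m_{n,r_n}+1)\leq\log m_n$. Therefore $m_{n,r}\leq m_n^{1-1/n^2}$. The ranks occurring in the definition of $G_k$ are these $r$ and their duals $n-r$, and there are $2r_n\leq n$ of them.
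\endproof

\subsection*{Finishing Up.}
It remains to show that records are frequent. The maximum $V_n$ grows at least like $n^k$, but it increases only at records, and then only by a small factor. In what follows, $x$ and $y$ are integers.

\begin{lemma}\label{records}
For $k\leq x\leq y$ we have
$$(k+1)\sum_{n\in R_k\cap(x,y]}\ln\frac{\bar n}{\bar n-1}\ \geq\ k\ln\bar y-\ln V_x.$$
\end{lemma}
\proof Let $x<n\leq y$. If $n$ is not a record, then $V_n=V_{n-1}$. If $n$ is a record, then $u_n\leq u_{n-1}$ gives
$$V_n=v_n\leq\left(\frac{\bar n}{\bar n-1}\right)^{k+1}v_{n-1}\leq\left(\frac{\bar n}{\bar n-1}\right)^{k+1}V_{n-1}.$$
So the left side in the lemma is at least $\ln(V_y/V_x)$. By \eqref{u}, $V_y\geq v_y\geq\bar y^{\,k+1}/y\geq\bar y^{\,k}$.
\endproof

This is already enough for \eqref{result}. To pass to ordinary densities we also need to bound $V_x$ from above.

\begin{lemma}\label{V}
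For fixed $k$ we have $V_x\leq(2+o(1))x^k$ as $x\to\infty$. Moreover, there is an absolute constant $C_1\geq1$ such that $V_x\leq C_1\bar x^{\,k}$ whenever $x\geq25k^2$.
\end{lemma}
\proof We use that $u_j\leq(\log m_j)/\binom j{r_j}$. For fixed $k$ we have $\binom j{r_j}\sim\binom j{\lfloor j/2\rfloor}$, so Lemma \ref{known}(c) gives $v_j\leq(2+o(1))j^k$. Since $j^k$ increases to infinity, the first statement follows.

If $k^2\leq j\leq x$, then $|r_j-j/2|\leq\sqrt j/2$, so that $\binom j{\lfloor j/2\rfloor}/\binom j{r_j}$ is bounded by an absolute constant. Hence $u_j\leq C_0/j$ for an absolute constant $C_0$. As $\bar\jmath\leq5j$, we get $v_j\leq5C_0\bar\jmath^{\,k}\leq5C_0\bar x^{\,k}$. If $k\leq j<k^2$, then $u_j\leq1$ and $\bar\jmath\leq5k^2\leq5^k$, so $v_j\leq(5k^2)^{k+1}\leq(25k^2)^k\leq x^k$.
\endproof

We can now prove the main result.

\begin{theorem}\label{main}
Let $k\geq1$ be an integer.
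\begin{itemize}
\item[(i)] The lower logarithmic density of $G_k$ is at least $\frac k{k+1}$.
\item[(ii)] The lower density of $G_k$ is at least $\frac k{k+1}\,2^{-1/k}$.
\item[(iii)] If $x\geq25k^2$, then at most $Cx/k$ integers in $(x,2x]$ lie outside $G_k$, where $C$ is an absolute constant.
\end{itemize}
\end{theorem}
\proof By Lemma \ref{good} it suffices to prove these statements for $R_k$. Since $\ln\frac{\bar n}{\bar n-1}\leq\frac1n$, Lemma \ref{records} gives
\begin{equation}\label{harmonic}
\sum_{n\in R_k\cap(x,y]}\frac1n\ \geq\ \frac{k\ln y-\ln V_x}{k+1}.
\end{equation}
Taking $x=k$ and letting $y\to\infty$ proves (i).

For (ii), fix $0<c<2^{-1/k}$. By Lemma \ref{V} there is an $x_0\geq k$ such that $V_x\leq(x/c)^k$ for all $x\geq x_0$. For these $x$, the right side of \eqref{harmonic} is at least $\frac k{k+1}\ln(cy/x)$. Each $n\in[y]$ lies in $(x,y]$ for exactly $n$ values of $x\geq0$. Hence
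$$|R_k\cap[y]|=\sum_{x=0}^{y-1}\ \sum_{n\in R_k\cap(x,y]}\frac1n\ \geq\ \frac k{k+1}\sum_{x_0\leq x\leq cy}\ln\frac{cy}x=\left(\frac{kc}{k+1}+o(1)\right)y,$$
where we used that $\int_0^c\ln(c/s)\,ds=c$. Now let $c$ tend to $2^{-1/k}$.

For (iii), take $y=2x$. The sum of $\ln\frac{\bar n}{\bar n-1}$ over all $n\in(x,y]$ is $\ln(\bar y/\bar x)$. So by Lemmas \ref{records} and \ref{V},
$$(k+1)\sum_{n\in(x,y]\setminus R_k}\ln\frac{\bar n}{\bar n-1}\ \leq\ \ln\frac{\bar y}{\bar x}+\ln\frac{V_x}{\bar x^{\,k}}\ \leq\ \ln(2C_1).$$
Each term of the sum is at least $1/\bar n\geq1/(3x)$, and (iii) holds with $C=3\ln(2C_1)$.
\endproof

\begin{corollary}\label{cor}
The following statements hold both for matroids on $[n]$ and for their isomorphism classes.
\begin{itemize}
\item[(i)] As $n\to\infty$ in $G_k$, the proportion whose rank $r$ satisfies $|2r-n|\leq k$ tends to $1$. In particular, almost all have rank $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$ along a set of $n$ of lower logarithmic density at least $1/2$ and lower density at least $1/4$.
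\item[(ii)] If $\omega(n)\to\infty$, then almost all satisfy $|2r-n|\leq\omega(n)$ along a set of $n$ of density $1$.
\end{itemize}
\end{corollary}
\proof An isomorphism class contains between $1$ and $n!$ matroids on $[n]$. So for $n\geq2$ in $G_k$, the proportion with $|2r-n|>k$ is in either count at most
$$n!\cdot n\cdot m_n^{-1/n^2}\ \leq\ n!\cdot n\cdot2^{-\binom n{\lfloor n/2\rfloor}/n^3},$$
by Lemma \ref{known}(b). This tends to $0$, which proves (i).

The bound does not depend on $k$. It therefore applies throughout the set $S$ of all $n$ that lie in $G_k$ for some $k\leq\omega(n)$. For each fixed $k$, the set $S$ contains all large members of $G_k$. By Theorem \ref{main}(ii), $S$ has density $1$.
\endproof

It follows that for all large $n\in G_1$, the most frequent rank is the one predicted by Welsh. A similar telescoping argument bears on the rest of his question. Let $D(n)$ be the number of $r$ with $0\leq r<\lfloor n/2\rfloor$ and $m_{n,r}\geq m_{n,r+1}$. Thus $D(n)=0$ if and only if $m_{n,r}$ increases strictly up to the middle rank.

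\begin{theorem}\label{unimodal}
For all $y\geq2$ we have $\sum_{n=1}^y\frac{D(n)}{n+1}\leq\frac12(1+\ln y)\ln y$. Consequently, if $\omega(n)\to\infty$, then $D(n)\leq\omega(n)\ln n$ for a set of $n$ of logarithmic density $1$.
\end{theorem}
\proof Fix $d\geq2$ and let $g(r):=-\ln\phi(r,r+d-2)$. Then $g(0)=0$, and $g$ is nondecreasing by \eqref{mono}. By \eqref{lower}, $g(r+1)\leq\ln y$ whenever $2r+d\leq y$.

Let $F_d$ be the set of integers $n=2r+d\leq y$ with $r\geq0$ and $m_{n,r}\geq m_{n,r+1}$. For such $n$,
$$\phi(r,r+d-2)\binom nr\geq\phi(r,r+d)\binom nr\geq\phi(r+1,r+d-1)\binom n{r+1},$$
so \eqref{step} gives $g(r+1)-g(r)\geq2(d-1)/(n+1)$. Distinct $n\in F_d$ correspond to distinct increments of $g$. Therefore
$$\sum_{n=1}^y\frac{D(n)}{n+1}=\sum_{d=2}^y\ \sum_{n\in F_d}\frac1{n+1}\leq\sum_{d=2}^y\frac{\ln y}{2(d-1)}\leq\frac12(1+\ln y)\ln y.$$

For the second statement, fix $0<\varepsilon<1$. If $y$ is large, then each $n\in[y^\varepsilon,y]$ with $D(n)>\omega(n)\ln n$ has $D(n)>(\ln y)/\varepsilon$. By the first statement, the reciprocals of these $n$ sum to at most $\varepsilon(1+\ln y)$. The reciprocals of all $n<y^\varepsilon$ sum to at most $1+\varepsilon\ln y$, and $\varepsilon$ is arbitrary.
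\endproof

Lemma \ref{known} remains true for the class of sparse paving matroids, which is closed under minors and duality. Hence so do both theorems and the corollary.

We end by noting that the properties of $\phi$ used above cannot give a larger constant in Theorem \ref{main}(i). Fix $\theta>k+1$. Define a continuous function $h$ on $[1,\infty)$ with $h(1)=1$ by letting $h(a)$ alternately be proportional to $a^{-\theta}$ until $ah(a)=1/2$, and constant until $ah(a)=1$. Put $h(0):=1$. Then $\phi^*(a,b):=h(\min\{a,b\})$ is symmetric and satisfies \eqref{mono} and \eqref{lower}, and
$$\max_r\ \phi^*(r,n-r)\binom nr\leq\frac{2+o(1)}n\binom n{\lfloor n/2\rfloor}.$$
Suppose that $n$ is large and $[r_n-1,n/2]$ lies in a stretch where $h$ is strictly decreasing. For $r_n\leq r\leq n/2$, passing from $r$ to $r-1$ then multiplies $h(r)\binom nr$ by
$$1+\frac{2\theta-2(n-2r+1)+o(1)}{n}>1.$$
So the maximum above is attained only where $|2r-n|>k$, and such $n$ have logarithmic density $1/\theta$. A proof of the conjecture for all $n$ will thus need further information about the numbers $m_{n,r}$.

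\begin{thebibliography}{10}

\bibitem{BPvdPentropy} N. Bansal, R. A. Pendavingh and J. G. van der Pol, An entropy argument for counting matroids, {\em J. Combin. Theory Ser. B} 109 (2014), 258--262.

\bibitem{BPvdP} N. Bansal, R. A. Pendavingh and J. G. van der Pol, On the number of matroids, {\em Combinatorica} 35 (2015), 253--277.

\bibitem{Dukes} W. M. B. Dukes, On a unimodality conjecture in matroid theory, {\em Discrete Math. Theor. Comput. Sci.} 5 (2002), 181--190.

\bibitem{GS} R. L. Graham and N. J. A. Sloane, Lower bounds for constant weight codes, {\em IEEE Trans. Inform. Theory} 26 (1980), 37--43.

\bibitem{Knuth} D. E. Knuth, The asymptotic number of geometries, {\em J. Combin. Theory Ser. A} 16 (1974), 398--400.

\bibitem{LOSW} L. Lowrance, J. Oxley, C. Semple and D. Welsh, On properties of almost all matroids, {\em Adv. in Appl. Math.} 50 (2013), 115--124.

\bibitem{MNWW} D. Mayhew, M. Newman, D. Welsh and G. Whittle, On the asymptotic proportion of connected matroids, {\em European J. Combin.} 32 (2011), 882--890.

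\bibitem{Oxley} J. Oxley, {\em Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{PvdP} R. Pendavingh and J. van der Pol, On the number of matroids compared to the number of sparse paving matroids, {\em Electron. J. Combin.} 22(2) (2015), Paper 2.51.

\bibitem{Welsh} D. J. A. Welsh, Combinatorial problems in matroid theory, in {\em Combinatorial Mathematics and its Applications}, Academic Press, 1971, 291--306.

\end{thebibliography}
\end{document}
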